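\documentclass[a4paper,11pt]{amsart}
\usepackage[plainpages=false]{hyperref}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Laplacian bound for geodesics]{A short proof of the Laplacian bound for geodesics of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of W. He says that a geodesic whose endpoints are K\"ahler potentials with bounded Laplacian, possibly degenerate, has uniformly bounded Laplacian in the manifold directions. We prove it directly on the Perron envelope, from the sub-mean value inequality and Kiselman's minimum principle. The proof uses no approximate equation, no smoothing and no curvature computation.
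\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a compact K\"ahler manifold with $\dim_\CC M=n$. We write $\omega_\phi=\omega+\ddb\phi$ and $n+\Delta\phi=\operatorname{tr}_\omega\omega_\phi$, and we abbreviate plurisubharmonic to psh. The smooth functions with $\omega_\phi>0$ form the space $\cH$, which carries Mabuchi's Riemannian metric \cite{Mabuchi}. A path $\phi(t)$ can be viewed as a function on $M\times S$, where $S=\{w\in\CC: 0<\re w<1\}$ and $t=\re w$. By Semmes \cite{Semmes} and Donaldson \cite{Donaldson}, it is a geodesic when
\begin{equation}\label{E-hcma}
(\omega+\ddb\phi)^{n+1}=0\quad\text{on }M\times S.
\end{equation}
Here $\omega$ also denotes its pullback to the product. For endpoints in $\cH$, Chen \cite{Chen} found a solution with bounded mixed second derivatives. We allow endpoints in the larger space
\[
\cH_{1,1}=\{\phi:\ \omega_\phi\geq0,\ \|\phi\|_{C^1}<\infty,\ \Delta\phi\in L^\infty\}.
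\]

A \emph{subgeodesic} is a bounded $\omega$-psh function on $M\times S$ that is independent of $\im w$. A \emph{generalized solution} is a subgeodesic that satisfies \eqref{E-hcma} in the sense of Bedford and Taylor and tends uniformly to the given endpoints $\phi_0,\phi_1$. We recall the standard existence and uniqueness statement, due to Berndtsson \cite{Bern} (see also \cite[Lemma 2.1]{Darvas}). For any bounded $\omega$-psh functions $\phi_0,\phi_1$ there is exactly one generalized solution, namely
\begin{equation}\label{E-env}
\phi=\sup\Big\{u:\ u\text{ is a subgeodesic},\ \limsup_{t\to i}u(t)\leq\phi_i\text{ for }i=0,1\Big\}.
\end{equation}
With $A=\|\phi_0-\phi_1\|_{L^\infty}$, it satisfies
\begin{equation}\label{E-barrier}
\max\{\phi_0-At,\ \phi_1-A(1-t)\}\leq\phi(t)\leq(1-t)\phi_0+t\phi_1,
\end{equation}
because the left side is a competitor in \eqref{E-env} and all competitors are convex in $t$. This statement gives no regularity along $M$. Our purpose is a short proof of the following theorem of He \cite[Theorem 1.1]{He}.

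\begin{thm}\label{T-main}
Any $\phi_0,\phi_1\in\cH_{1,1}$ are joined by a unique generalized solution of \eqref{E-hcma}, and it satisfies
\[
0\leq n+\Delta\phi(t)\leq C,\qquad 0\leq t\leq1.
\]
The constant $C$ is determined by $n$, $(M,\omega)$, $\|\phi_i\|_{L^\infty}$ and $\sup\Delta\phi_i$, $i=0,1$.
\end{thm}

\begin{rmk}
In \cite{He} the geometry enters $C$ through bounds for the scalar and bisectional curvatures. This precision is not lost here. With a more careful choice of charts, $(M,\omega)$ enters only through a lower bound for the bisectional curvature; see Remark \ref{R-curv}.
\end{rmk}

We obtain Theorem \ref{T-main} by taking the trace in the following estimate.

\begin{thm}\label{T-estimate}
There is a constant $N=N(M,\omega)$ with the following property. Let $\phi_0,\phi_1$ be continuous, with $0\leq\phi_i\leq D$ and $0\leq\omega_{\phi_i}\leq\Lambda\omega$ for constants $D,\Lambda>0$. Then the envelope \eqref{E-env} satisfies, for every $t\in(0,1)$,
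\[
\omega_{\phi(t)}\leq NKe^{2K}\Lambda\,\omega,\qquad K=N(2+D).
\]
\end{thm}

The proof in \cite{He} replaces \eqref{E-hcma} by a nondegenerate equation. It needs Chen's theorem that this equation has smooth solutions, a long computation of Yau's type for those solutions, and a smoothing of the endpoints that preserves the Laplacian bound (on the last point see also \cite{DL}). Another approach, which goes back to Bedford and Taylor \cite{BT}, is to average translates of the envelope and use the result as a competitor. The obstacle is that $M$ has no translations. When $[\omega]$ is integral and the endpoints have bounded real Hessian, Berman \cite{Berman} substitutes holomorphic flows on the total space of a line bundle.

The work closest to ours is that of Berman and Demailly \cite{BD}, who treat envelopes on closed manifolds and also the boundary value problem. They average along Demailly's modified exponential map \cite{Dem94} over radii $r\leq\delta$, take a Kiselman--Legendre transform in $\log r$ with slope of order $\delta^2$, and compare the result with the envelope. We borrow this scheme, including its last step. Its hard part is a lower bound for the complex Hessian of the average, since the exponential map is not holomorphic. Di Nezza and Trapani \cite{DT} explain that the proof of \cite[Lemma 1.12]{BD} has a gap at this point. They repair the argument for envelopes in big classes by means of a preliminary H\"older estimate, a finer Hessian estimate and a passage to a line bundle.

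Our contribution is to remove that Hessian estimate. In each chart we take the \emph{largest} mean value of a local potential over \emph{all} holomorphic discs of size $r$ with a given centre. This is psh, as a supremum of psh functions. A change of chart costs only a bounded factor in $r$, with no error term. The Legendre transform turns that factor into an additive constant of order $\delta^2$, which is small enough for the local functions to be glued by a maximum. Gluing by maxima is the classical device of Richberg \cite{Richberg}; compare \cite{Dem92} and especially B\l ocki and Ko\l odziej \cite{BK}, where suprema over balls serve to compare charts. Mean values over discs are familiar from Poletsky's theory \cite{Poletsky}, in which one takes their infimum.

\section{The a priori estimate}

Besides \eqref{E-env} and \eqref{E-barrier}, the proof of Theorem \ref{T-estimate} uses one classical result, Kiselman's minimum principle (\cite{Kiselman}, \cite[Theorem I.7.5]{DemBook}): \emph{if $G\subset\CC^m$ is a convex domain and $V(y,s)$ is psh on $G\times\{s\in\CC:\re s<a\}$ and independent of $\im s$, then $\inf_sV(\cdot,s)$ is psh on $G$ or identically $-\infty$.}

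\begin{proof}[Proof of Theorem \ref{T-estimate}]
Choose finitely many charts $z_j$, each onto the ball of radius $4$ in $\CC^n$, such that the sets $\{|z_j|<1\}$ cover $M$. In each chart write $\omega=\ddb\rho_j$, and put
\[
U_j=\{|z_j|<2\},\qquad U_j'=\{|z_j|<3\},\qquad \beta_j=\ddb|z_j|^2.
\]
By compactness there is $L>1$ such that, for all small $\delta>0$, the conditions $x\in U_j\cap U_k$ and $|z_j(y)-z_j(x)|\leq2\delta$ imply $y\in U_k'$ and
\begin{equation}\label{E-lip}
|z_k(y)-z_k(x)|\leq L\,|z_j(y)-z_j(x)|.
\end{equation}
Set $\chi_j=|z_j|^2\log L$, and fix $N$ such that on every $U_j'$
\begin{equation}\label{E-N}
N^{-1}\omega\leq\beta_j\leq N\omega,\qquad 0\leq\chi_j<N,\qquad \ddb\chi_j\leq N\omega.
\end{equation}

\smallskip
\noindent\emph{Step 1. Mean values over discs.}
Let $x\in U_j$, $t\in[0,1]$ and $0<r\leq\delta$. Consider all holomorphic maps $f:\{|\zeta|<2\}\to U_j'$ such that
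\[
|z_j(f(\zeta))-z_j(x)|\leq r|\zeta|.
\]
In particular $f(0)=x$. With $\sigma$ the normalized arc length, define
\begin{equation}\label{E-def}
E_j(x,t,r)=\sup_f\Big\{\int_{|\zeta|=1}\big(\rho_j+\phi(t)\big)\circ f\,d\sigma-\big(\rho_j+\phi(t)\big)(x)\Big\}.
\end{equation}
This is nonnegative and nondecreasing in $r$. It has three further properties. First,
\begin{equation}\label{E-psh}
\rho_j(x)+\phi(x,\re w)+E_j(x,\re w,e^{\re s})\quad\text{is psh in }(x,w,s)
\end{equation}
on $U_j\times S\times\{\re s<\log\delta\}$, because it is a supremum of averages of psh functions. The routine details follow the proof. Second,
\begin{equation}\label{E-change}
E_j(x,t,r/L)\leq E_k(x,t,r),\qquad x\in U_j\cap U_k.
\end{equation}
Indeed, a disc $f$ allowed on the left is allowed on the right by \eqref{E-lip}, and it gives the same value there since $(\rho_j-\rho_k)\circ f$ is harmonic. Third,
\begin{equation}\label{E-ends}
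E_j(x,t,r)\leq N\Lambda r^2+2A\min\{t,1-t\}.
\end{equation}
For $t=i\in\{0,1\}$, this follows from the sub-mean value inequality along $f$ for the psh function $N\Lambda|z_j-z_j(x)|^2-\rho_j-\phi_i$. For other $t$, use the bound $|\phi(t)-\phi_i|\leq A|t-i|$ given by \eqref{E-barrier}.

\smallskip
\noindent\emph{Step 2. A competitor.}
Put $\epsilon=\Lambda\delta^2$, and define for $0<t<1$
\begin{align*}
T_j(x,t)&=\inf_{0<r<\delta}\Big\{E_j(x,t,r)+\epsilon\log\frac{\delta}{r}\Big\},\\
T(x,t)&=\max_{j:\,x\in U_j}\big\{T_j(x,t)-\epsilon\chi_j(x)\big\}.
\end{align*}
We have $T_j\geq0$, so $\phi+T_j$ is $\omega$-psh on $U_j\times S$ by \eqref{E-psh} and Kiselman's principle. By \eqref{E-change},
\begin{equation}\label{E-compare}
T_j\leq T_k+\epsilon\log L\quad\text{over }U_j\cap U_k.
\end{equation}
Given $x_0\in\partial U_j$, choose $k$ with $|z_k(x_0)|<1$. Then $x_0\in U_k$ and $\chi_j-\chi_k>\log L$ near $x_0$, so that
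\begin{equation}\label{E-glue}
T_j-\epsilon\chi_j\leq T_k-\epsilon\chi_k\quad\text{for all $t$ and all $x\in U_j$ near $x_0$}.
\end{equation}
Thus, near any $x_0\in M$, the maximum defining $T$ may be taken over the fixed set of indices $\{k:x_0\in U_k\}$. By \eqref{E-N}, $\phi+T$ is therefore $(1+N\epsilon)\omega$-psh on $M\times S$. Moreover, \eqref{E-ends} with $r\to\delta$ gives $T\leq N\epsilon+2A\min\{t,1-t\}$. Hence
\[
u=\frac{\phi+T-N\epsilon}{1+N\epsilon}
\]
is a subgeodesic with $\limsup_{t\to i}u(t)\leq\phi_i/(1+N\epsilon)\leq\phi_i$.

\smallskip
\noindent\emph{Step 3. Comparison.}
By \eqref{E-env} we have $u\leq\phi$, that is, $T\leq N\epsilon(1+\phi)$. Since $\phi\leq D$ and $\chi_j<N$,
\[
T_j<N(2+D)\epsilon=K\epsilon\quad\text{on }U_j\times(0,1).
\]
So for each $(x,t)$ there is $r<\delta$ with $E_j(x,t,r)+\epsilon\log(\delta/r)<K\epsilon$. Both terms are nonnegative, whence $r>e^{-K}\delta$ and
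\[
E_j(x,t,e^{-K}\delta)\leq E_j(x,t,r)<K\Lambda\delta^2.
\]
Neither $E_j$ nor $K$ depends on $\delta$. Therefore, for all small $r$,
\begin{equation}\label{E-growth}
E_j(x,t,r)\leq Ke^{2K}\Lambda r^2\quad\text{on }U_j\times(0,1).
\end{equation}
Fix $t$ and a unit vector $\xi\in\CC^n$, and write $v=\rho_j+\phi(t)$ in the coordinate $z=z_j$. For the linear discs $z+r\zeta\xi$, inequality \eqref{E-growth} gives
\[
\frac1{r^2}\Big(\int_{|\zeta|=1}v(z+r\zeta\xi)\,d\sigma-v(z)\Big)\leq Ke^{2K}\Lambda.
\]
As $r\to0$, the left side tends to $\sum v_{p\bar q}\xi_p\bar\xi_q$ as a distribution, by Taylor's formula applied to a test function. Hence $\omega_{\phi(t)}\leq Ke^{2K}\Lambda\beta_j\leq NKe^{2K}\Lambda\omega$ on $U_j$.
\end{proof}

Here are the details for \eqref{E-psh}. Let $\cF$ be the set of holomorphic maps $h:\{|\zeta|<2\}\to\CC^n$ with $|h(\zeta)|\leq|\zeta|$. It is compact by Montel's theorem, and it is invariant under multiplication by constants of modulus one. In the coordinate $z=z_j$, the function in \eqref{E-psh} is therefore
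\[
\sup_{h\in\cF}\int_{|\zeta|=1}(\rho_j+\phi)\big(z+e^sh(\zeta),w\big)\,d\sigma.
\]
For fixed $h$ and $\zeta$, the integrand is a bounded psh function composed with a holomorphic map of $(z,w,s)$. So each integral satisfies the sub-mean value inequality on complex lines, and the supremum does too. By Fatou's lemma the integral is upper semicontinuous jointly in $(z,w,s,h)$. Since $\cF$ is compact, the supremum is upper semicontinuous as well. This proves \eqref{E-psh}.

\begin{rmk}\label{R-curv}
Suppose that $R(\xi,\bar\xi,\eta,\bar\eta)\geq-B|\xi|^2|\eta|^2$ for some $B>0$. Then one can take $N=2\max\{1,B\}$. To see this, note that the proof works for any finite cover by coordinate balls $U_j\Subset U_j'$ with smooth weights $\chi_j$, provided that \eqref{E-N} holds and that, for all small $\delta$, each $x_0\in\partial U_j$ lies in some $U_k$ for which \eqref{E-glue} holds.

At any $p\in M$, take normal coordinates, in which
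\[
g_{i\bar j}=\delta_{ij}-\sum R_{i\bar jk\bar l}z_k\bar z_l+O(|z|^3).
\]
With $\beta=\ddb|z|^2$, we have $\omega<e^{2B|z|^2}\beta$ for small $z\neq0$. Choose small balls $U\Subset U'$ centred at $p$, and then a small $c>0$, such that $\chi=B|z|^2-c$ satisfies
\[
\tfrac12\omega\leq\beta\leq2\omega,\quad |\chi|<1\quad\text{on }U',
\qquad\quad \chi>0,\quad e^{2\chi}\beta>\omega\quad\text{on }\partial U.
\]
The opposite inequalities $\chi<0$ and $e^{2\chi}\beta<\omega$ hold on a neighbourhood of $p$ in $U$. Keep finitely many charts for which these neighbourhoods cover $M$.

Each $x_0\in\partial U_j$ now lies in some $U_k$ with $\chi_k<\chi_j$ and $e^{2\chi_k}\beta_k<e^{2\chi_j}\beta_j$ at $x_0$. So there are $L>1$ and a $z_j$-ball in $U_j'\cap U_k$, centred at $x_0$, on which
\[
\beta_k<L^2\beta_j,\qquad \log L<\chi_j-\chi_k.
\]
For $x$ in the ball of half the radius and for small $\delta$, integration along segments gives \eqref{E-lip}. Then \eqref{E-compare} and \eqref{E-glue} follow there as before. Finitely many of the smaller balls cover the boundaries $\partial U_j$, so one smallness condition on $\delta$ suffices. Finally, after adding $1$ to every $\chi_j$, we have \eqref{E-N} with the stated $N$.
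\end{rmk}

\section{Discussions}

We now deduce Theorem \ref{T-main}. Existence and uniqueness come from Berndtsson's statement recalled in the introduction, as they do in \cite{He}. Let $\phi_0,\phi_1\in\cH_{1,1}$, and put
\[
m=\max_i\|\phi_i\|_{L^\infty},\qquad \Lambda=n+\max_i\sup\Delta\phi_i.
\]
A positive $(1,1)$-current whose trace is at most $\Lambda$ is bounded above by $\Lambda\omega$. Adding $m$ to both endpoints adds $m$ to $\phi$ and leaves $\omega_{\phi(t)}$ unchanged. So Theorem \ref{T-estimate} applies with $D=2m+1$, and taking traces gives
\[
0\leq n+\Delta\phi(t)\leq nNKe^{2K}\Big(n+\max_i\sup\Delta\phi_i\Big),\qquad K=N(3+2m),
\]
for $0<t<1$. For $t=0,1$ this bound holds by the definition of $\Lambda$. Theorem \ref{T-main} is proved. By the linear $W^{2,p}$ estimate, the functions $\phi(t)$ are also uniformly bounded in $C^{1,\alpha}(M)$ for each $\alpha<1$, so the whole geodesic lies in $\cH_{1,1}$.

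The auxiliary estimate for the nondegenerate equation, \cite[Theorem 1.3]{He}, is neither used nor reproved here. Like \cite{He}, we obtain no bound for $\phi_{tt}$. Also, mean values over holomorphic discs do not see pluriharmonic terms. This makes \eqref{E-change} free of errors, but it means that $E_j$ measures only the complex Hessian. For endpoints in $\cH$, the real Hessian is bounded by the a priori estimate of Chu, Tosatti and Weinkove \cite{CTW}.

\begin{prob}
In an arbitrary K\"ahler class, can one bound the real Hessian of $\phi(t)$ by gluing local competitors for \eqref{E-env}, assuming only that the endpoints have bounded real Hessian?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{Berman} R. J. Berman, \emph{On the optimal regularity of weak geodesics in the space of metrics on a polarized manifold}, arXiv:1405.6482.

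\bibitem{BD} R. J. Berman, J.-P. Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296, Birkh\"auser, 2012, 39--66; arXiv:0905.1246.

\bibitem{Bern} B. Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015), 149--200.

\bibitem{BK} Z. B\l ocki, S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

\bibitem{Chen} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000), 189--234.

\bibitem{CTW} J. Chu, V. Tosatti, B. Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE 3 (2017), Paper No. 15.

\bibitem{Darvas} T. Darvas, \emph{A decade of metric geometry in the space of K\"ahler metrics}, arXiv:2604.18981.

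\bibitem{DL} T. Darvas, C. H. Lu, \emph{Geodesic stability, the space of rays, and uniform convexity in Mabuchi geometry}, Geom. Topol. 24 (2020), 1907--1967.

\bibitem{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{Dem94} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in Contributions to Complex Analysis and Analytic Geometry, Aspects Math. E26, Vieweg, 1994, 105--126.

\bibitem{DemBook} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, Institut Fourier, 2012.

\bibitem{DT} E. Di Nezza, S. Trapani, \emph{The regularity of envelopes}, arXiv:2110.14314.

\bibitem{Donaldson} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 13--33.

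\bibitem{He} W. He, \emph{On the space of K\"ahler potentials}, Comm. Pure Appl. Math. 68 (2015), 332--343; theorem numbers refer to arXiv:1208.1021.

\bibitem{Kiselman} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{Mabuchi} T. Mabuchi, \emph{Some symplectic geometry on compact K\"ahler manifolds I}, Osaka J. Math. 24 (1987), 227--252.

\bibitem{Poletsky} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.

\bibitem{Richberg} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem{Semmes} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992), 495--550.

\end{thebibliography}

\end{document}
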